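\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\vep}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tA}{\tilde A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{Diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp thresholds for Gaussian outliers]{Sharp sparsity thresholds for Gaussian fluctuations of the outliers of inhomogeneous Erd\H{o}s--R\'enyi random graphs}
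\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an inhomogeneous Erd\H{o}s--R\'enyi graph on $N$ vertices with edge probabilities $\vep f(x/N,y/N)$, where $f$ is a bounded kernel and $d=N\vep\to\infty$. Let $\theta>0$ be a simple eigenvalue of $f$, and let $\ell=\log N/\log\log N$. Chakrabarty, Chakraborty and Hazra proved a central limit theorem for the corresponding adjacency eigenvalue, centered at its mean, when $f$ is non-negative definite of finite rank and $d\gg(\log N)^\xi$ for some $\xi>8$. We remove both restrictions on $f$ and show that the sharp threshold for this theorem is $\theta d=\sqrt{3\ell}$. The threshold is $\sqrt{2\ell}$ if any deterministic centering is allowed, and it is $\sqrt{(2+q)\ell}$ for convergence of the $q$-th absolute moment. For both central limit theorems we also give a necessary and sufficient condition, which covers the critical windows. The converse statements use a mild regularity condition, satisfied by continuous kernels and by kernels of finite rank. After the vertices of large degree are deleted, Gaussian fluctuations hold whenever $d\to\infty$. Negative and repeated eigenvalues are included in the limit theorems.
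\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ be the adjacency matrix of a random graph on $\{1,\ldots,N\}$ in which the edges are independent and $\{x,y\}$ is present with probability $\vep f(x/N,y/N)$. Put $d=N\vep$. When $d$ is large enough, each non-zero eigenvalue $\theta_i$ of the integral operator with kernel $f$ produces an eigenvalue $\lambda_i(A)\approx\theta_id$, far from the bulk of the spectrum. This paper determines how large $d$ must be for such an eigenvalue to have Gaussian fluctuations of order $\sqrt\vep$.

In the homogeneous case $f\equiv1$, the statement in question is
\begin{equation}\label{eq:hom}
\bigl(\vep(1-\vep)\bigr)^{-1/2}\bigl(\lambda_1(A)-\E\lambda_1(A)\bigr)\Rightarrow N(0,2).
\end{equation}
Asymptotic normality of $\lambda_1(A)$ is due to F\"uredi and Koml\'os \cite{FK} for fixed $\vep$, and to Janson \cite{Janson} for $d\ge N^\delta$. Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY} reached polylogarithmic $d$. The sparsest range we know of is $d\ge C(\log N)^4$, obtained by Diaconu \cite{Diaconu}, who records the conjecture, attributed to \cite{EKYY}, that $d\gg\log N$ suffices. Lugosi, Mendelson and Zhivotovskiy \cite{LMZ} proved that $\Var\lambda_1(A)=O(\vep)$ when $d\ge C(\log N)^3$, and noted that their argument allows a further factor $(\log\log N)^{-2}$. They asked what happens for smaller $d$.

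The inhomogeneous problem was studied by Chakrabarty, Chakraborty and Hazra \cite{CCH}. Their Theorem 2.3 is a joint central limit theorem for the eigenvalues attached to simple $\theta_i$. It requires $f$ to be non-negative definite and of finite rank, and $d\gg(\log N)^\xi$ with $\xi>8$. Related results concern Chung--Lu graphs \cite{DGHHM} and low rank perturbations of matrices with a variance profile \cite{FFHL,BCH}. Dense graphons sampled at random points, where the sampling itself contributes to the fluctuations, are treated in \cite{CH}.

Some growth of $d$ is necessary. Krivelevich and Sudakov \cite{KS} showed that $\lambda_1(A)\sim\max(d,\sqrt\Delta)$ in the homogeneous case, where $\Delta$ is the maximum degree; see \cite{BBK} for inhomogeneous graphs. The eigenvalues created by vertices of large degree in homogeneous graphs are described in detail in \cite{ADK,ADK2,HM}. In particular, \cite{ADK} proves Poisson statistics for them.

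Our results are expressed through
\[
\ell=\frac{\log N}{\log\log N},\qquad \gamma_i=\frac{\theta_i^2d^2}{\ell}.
\]
For a bounded kernel of any rank and signature, and a simple eigenvalue $\theta_i$, we prove the following.
\begin{center}
\begin{tabular}{ll}
$\liminf\gamma_i>2$:& $\lambda_i(A)$ is asymptotically Gaussian about its median;\\
$\liminf\gamma_i>3$:& it is asymptotically Gaussian about its mean;\\
$\liminf\gamma_i>2+q$:& the $q$-th absolute moment converges as well ($q\ge1$).
\end{tabular}
\end{center}
For $\theta_i>0$ we show that none of these constants can be lowered. This needs a regularity condition which every kernel of \cite{CCH} satisfies. We also give exact criteria for the first two statements, valid for every sequence $d\to\infty$. The constants have a simple origin. For $\gamma_i>2$, a vertex of degree $\theta_i^2d^2$, whose star competes with the outlier, is present with probability $N^{1-\gamma_i/2+o(1)}$. This has to be compared with $\vep^{q/2}=N^{-q/2+o(1)}$.

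The proofs in \cite{EKYY,CCH} expand a resolvent to order $\log N$ and bound each term, which costs powers of $\log N$. We instead apply an Efron--Stein inequality to the difference between a quadratic form of the resolvent and its linear approximation. The use of Efron--Stein inequalities together with delocalization follows \cite{LMZ}. We obtain delocalization by a leave-one-out argument, a method familiar from \cite{AFWZ}. We run it in $L^q$, and for the graph with its vertices of large degree removed as in \cite{FO,LLV}, and then it needs only $d\to\infty$. For the converse statements we approximate the competing eigenvalues by functions of small neighborhoods, an idea taken from \cite{ADK,ADK2}. A switching argument shows that these functions do not concentrate at the scale $\sqrt\vep$.

Section \ref{sec:result} states the results and Section \ref{sec:eg} gives examples. Section \ref{sec:est} lists the estimates used in the main proofs, which occupy Section \ref{sec:proof}. The estimates are proved in Section \ref{sec:app}.

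\section{The set-up and the results}\label{sec:result}

Let $A$ be a symmetric $N\times N$ matrix whose entries $A_{xy}$, $x\le y$, are independent Bernoulli variables with means $p_{xy}$. Dependence on $N$ is not displayed, and a prime denotes the transpose. Write
\[
P=\E A,\quad W=A-P,\quad \deg x=\sum_yA_{xy},\quad \Delta=\max_x\deg x,\quad d_x=\sum_yp_{xy}.
\]
Fix a symmetric measurable function $f:[0,1]^2\to[0,M]$ which is not almost everywhere zero. The first two assumptions below are in force throughout the paper.

\medskip
\noindent\textbf{Assumption A1.} As $N\to\infty$, $d=N\vep\to\infty$ and $\vep\to\vep_\infty\in[0,\infty)$.

\smallskip
\noindent\textbf{Assumption A2.} We have $p_{xy}\le M\vep$, and $f_N(s,t)=\vep^{-1}p_{\lceil Ns\rceil\lceil Nt\rceil}$ converges to $f$ in $L^2([0,1]^2)$.
\medskip

Assumption A2 holds for $p_{xy}=\vep f(x/N,y/N)$ with $f$ Riemann integrable, with or without loops. The next assumption is used only in Theorems \ref{t.sharp} and \ref{t.iff}. It says that no vertex has a substantial number of expected neighbors among the vertices of very small expected degree.

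\medskip
\noindent\textbf{Assumption A3.} With $Y_\kappa=\{y:d_y<\kappa d\}$,
\[
\lim_{\kappa\downarrow0}\limsup_{N\to\infty}\max_x\frac1d\sum_{y\in Y_\kappa}p_{xy}=0.
\]

This is trivial if $\min_xd_x\ge cd$. By Lemma \ref{l.A3}, it also holds for continuous kernels and for all kernels considered in \cite{CCH}.

Let $I_f$ be the integral operator on $L^2[0,1]$ with kernel $f$. Denote its positive eigenvalues by $\theta_1\ge\theta_2\ge\cdots$, its negative eigenvalues by $\theta_{-1}\le\theta_{-2}\le\cdots$, and corresponding orthonormal eigenfunctions by $r_i$. Either list may be finite or infinite. Let $\cI$ be the set of indices $i$ for which $\theta_i$ is simple. For a symmetric matrix $X$ and $i\ge1$, let $\lambda_i(X)$ and $\lambda_{-i}(X)$ be its $i$-th largest and $i$-th smallest eigenvalues.

Given a non-zero eigenvalue $\theta$, put $J=\{j:\theta_j=\theta\}$. Let $(u_j:j\in J)$ be an orthonormal basis of the spectral subspace of $P$ belonging to $(\lambda_j(P):j\in J)$, chosen so that the step function $s\mapsto\sqrt Nu_j(\lceil Ns\rceil)$ converges to $r_j$ in $L^2$. Such a choice exists by Lemma \ref{e.basic}. Finally, let $(G_{ij})$ be a centered Gaussian family with
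\begin{equation}\label{eq:cov}
\Cov(G_{ij},G_{kl})=\iint r_i(s)r_j(t)\bigl[r_k(s)r_l(t)+r_l(s)r_k(t)\bigr]f(s,t)\bigl[1-\vep_\infty f(s,t)\bigr]\,ds\,dt .
\end{equation}

\begin{defn}
An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-K})$ for every fixed $K$. We write $X=o_p(\sqrt\vep)$ or $X=o_{L^q}(\sqrt\vep)$ if $X/\sqrt\vep\to0$ in probability or in $L^q$, respectively.
\end{defn}

Recall that $\gamma_i=\theta_i^2d^2/\ell$.

\begin{theorem}\label{t.main}
Let $i\in\cI$.
\begin{enumerate}[(i)]
\item If $\liminf\gamma_i>2$ and $a_i$ is a median of $\lambda_i(A)$, then
\[
\lambda_i(A)=a_i+u_i'Wu_i+o_p(\sqrt\vep).
\]
\item If $q\ge1$ and $\liminf\gamma_i>2+q$, then
\[
\lambda_i(A)=\E\lambda_i(A)+u_i'Wu_i+o_{L^q}(\sqrt\vep).
\]
\end{enumerate}
Consequently, if $I\subset\cI$ is finite and $\liminf\gamma_i>3$ for all $i\in I$, then
\begin{equation}\label{eq:clt}
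\Bigl(\vep^{-1/2}\bigl(\lambda_i(A)-\E\lambda_i(A)\bigr):i\in I\Bigr)\Rightarrow(G_{ii}:i\in I).
\end{equation}
With medians in place of means, $\liminf\gamma_i>2$ suffices. In case (ii), $\vep^{-q/2}\E|\lambda_i(A)-\E\lambda_i(A)|^q\to\E|G_{ii}|^q$.
\end{theorem}

Each conclusion fails throughout the range below its threshold.

\begin{theorem}\label{t.sharp}
Assume A3, and let $i\in\cI$ be positive.
\begin{enumerate}[(i)]
\item If $\liminf\gamma_i<2$, then $\vep^{-1/2}(\lambda_i(A)-a)$ is not tight for any deterministic sequence $a$.
\item If $\liminf\gamma_i<3$, then $\vep^{-1/2}(\lambda_i(A)-\E\lambda_i(A))$ is not tight.
\item If $q\ge1$ and $\limsup\gamma_i<2+q$, then $\vep^{-q/2}\E|\lambda_i(A)-a|^q\to\infty$ for every deterministic sequence $a$.
\end{enumerate}
\end{theorem}

For a set $T$ of vertices, let $X^{(T)}$ be the matrix $X$ with the rows and columns in $T$ replaced by zero, and write $X^{(x)}=X^{(\{x\})}$. The \emph{trimmed} adjacency matrix at level $D$ is
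\[
A^{[D]}=A^{(\cH)},\qquad \cH=\{x:\deg x>D\}.
\]
It allows us to define the position of the outlier even when other eigenvalues compete with it. Set
\begin{equation}\label{eq:mu}
\mu_i=\E\lambda_i\bigl(A^{[D]}\bigr)\quad\text{with}\quad D=0.9\,\theta_i^2d^2.
\end{equation}
The next theorem has no condition on the growth of $d$ beyond A1. In particular, it covers the cases $\gamma_i\to2$ and $\gamma_i\to3$.

\begin{theorem}\label{t.iff}
Assume A3, and let $i\in\cI$ be positive.
\begin{enumerate}[(a)]
\item The following are equivalent:
\begin{itemize}
\item[(a1)] $\vep^{-1/2}(\lambda_i(A)-a)$ is tight for some deterministic sequence $a$;
\item[(a2)] $\PP(\lambda_1(W)\ge\mu_i)\to0$;
\item[(a3)] $\lambda_i(A)=\mu_i+u_i'Wu_i+o_p(\sqrt\vep)$.
\end{itemize}
\item We have $\vep^{-1/2}(\lambda_i(A)-\E\lambda_i(A))\Rightarrow G_{ii}$ if and only if $\E(\lambda_1(W)-\mu_i)_+=o(\sqrt\vep)$.
\end{enumerate}
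\end{theorem}

These results rest on a theorem for the trimmed graph, which also handles repeated eigenvalues. Call a deterministic sequence $D$ \emph{admissible with parameter $\rho$} if $D\ge16Md$, $\sqrt D/d\to\rho<\infty$, and either $\rho=0$ or $d^2\asymp\ell$. For example, $D=16Md$ is always admissible, with $\rho=0$.

\begin{theorem}\label{t.trim}
Let $\theta\ne0$ be an eigenvalue of $I_f$, let $J=\{j:\theta_j=\theta\}$, and let $U$ be the matrix with columns $u_j$, $j\in J$.
\begin{enumerate}[(i)]
\item Let $D$ be admissible with parameter $\rho<|\theta|$. There is a deterministic symmetric matrix $B$, depending on $N$, such that the numbers $\lambda_j(A^{[D]})$, $j\in J$, and the eigenvalues of $B+U'WU$, both in decreasing order, differ by $o_{L^q}(\sqrt\vep)$ for every $q<\infty$. In particular, if $J=\{i\}$, then
\begin{equation}\label{eq:trim}
\lambda_i(A^{[D]})=\E\lambda_i(A^{[D]})+u_i'Wu_i+o_{L^q}(\sqrt\vep).
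\end{equation}
\item If $\liminf\theta^2d^2/\ell>2$, then the first assertion of (i) holds for $A$ in place of $A^{[D]}$, with error $o_p(\sqrt\vep)$.
\end{enumerate}
Here $\vep^{-1/2}U'WU\Rightarrow(G_{jk})_{j,k\in J}$.
\end{theorem}

\begin{remark}
The trimmed graph thus satisfies \eqref{eq:clt}, with convergence of all moments, however slowly $d$ diverges. We do not treat bounded $d$, and we do not identify the limit law of $\lambda_i(A)$ when (a2) fails.
\end{remark}

\section{Examples and special cases}\label{sec:eg}

\subsection*{The homogeneous graph}
Take $G(N,p)$ with $Np\to\infty$ and $p$ bounded away from $1$, and fix $\delta>0$. Here $f\equiv1$, $\vep=p$ and $\theta_1=1$. By passing to subsequences we may assume that $p$ converges. The convergence \eqref{eq:hom} holds if $Np\ge(\sqrt3+\delta)\sqrt\ell$ and fails if $Np\le(\sqrt3-\delta)\sqrt\ell$. In particular, it holds in the conjectured range $Np\gg\log N$, but $\log N$ is not the threshold. Concerning the question of \cite{LMZ}, we obtain
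\[
\frac{\Var\lambda_1(A)}{2p(1-p)}\to
\begin{cases}
1,&\text{if }Np\ge(2+\delta)\sqrt\ell,\\
\infty,&\text{if }Np\le(2-\delta)\sqrt\ell.
\end{cases}
\]

\subsection*{A kernel of infinite rank}
The kernel $f(s,t)=\min(s,t)$ is continuous and has the simple eigenvalues $\theta_i=(i-\frac12)^{-2}\pi^{-2}$, $i\ge1$. The sharp threshold for \eqref{eq:clt} with $I=\{1,\ldots,k\}$ is therefore $d=(k-\frac12)^2\pi^2\sqrt{3\ell}$.

\subsection*{Stochastic block model}
Take $k$ communities of exactly equal size, with edge probability $\vep a$ inside communities and $\vep b$ between them, where $b>0$ and $a\ne b$. Then $\theta=(a-b)/k$ has multiplicity $k-1$, and it may be negative. The matrix $B$ in \eqref{eq:B} below commutes with the action of the permutations of the communities on the range of $U$. This action is irreducible, so $B$ is scalar. Hence, if $\liminf\theta^2d^2/\ell>2$, the $k-1$ corresponding eigenvalues of $A$, with a common centering and divided by $\sqrt\vep$, converge in law to the eigenvalues of the Gaussian matrix $(G_{jl})_{j,l\in J}$.

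\section{Estimates}\label{sec:est}

The lemmas of this section are proved in the Appendix. The letters $c$ and $C$ denote positive constants independent of $N$, and $N$ is always large. Unmarked norms are Euclidean or operator norms. If $X$ is a sum of independent Bernoulli variables with $\E X\le m$, Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
\PP(X\ge t)\le(em/t)^t,\qquad\text{which is at most }e^{-t}\text{ if }t\ge8m.
\end{equation}
If $1_S$ is the coordinate projection on a set $S$ of vertices, then comparison with the Frobenius norm gives
\begin{equation}\label{eq:PS}
\|P1_S\|\le Md\sqrt{|S|/N}.
\end{equation}

\begin{lemma}\label{e.basic}
The vectors $u_j$ of Section \ref{sec:result} exist. For fixed $j$,
\[
\lambda_j(P)=\theta_jd+o(d),\qquad\|Pu_j-\theta_jd\,u_j\|=o(d),\qquad\|u_j\|_\infty=O(N^{-1/2}).
\]
The variables $\vep^{-1/2}u_j'Wu_k$ are bounded in every $L^q$, and finitely many of them converge jointly in law to the corresponding $G_{jk}$.
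\end{lemma}

\begin{lemma}\label{e.llv}
Let $D\ge16Md$ and $r\ge1$. With probability at least $1-N^{-r}-\exp(-N^{1/4}/4)$, at most $N/D^4$ vertices have degree above $D$, and $\|A^{[D]}-P\|\le Cr^{3/2}\sqrt D$.
\end{lemma}

For a pair $e=\{x,y\}$, where $x=y$ is allowed, let $A^{+e}$ be $A$ with $A_{xy}$ and $A_{yx}$ set equal to $1$.

\begin{lemma}\label{e.es}
Let $Y=Y(A)$ be complex valued with $|Y|\le N^C$. For all fixed integers $q,K\ge1$,
\[
\E|Y-\E Y|^{2q}\le C_q(Nd)^{q-1}\sum_ep_e\,\E|Y(A^{+e})-Y(A)|^{2q}+O(N^{-K}).
\]
\end{lemma}

The remaining three lemmas concern the range $d^2=O(\ell)$. In that range we define $L>\sqrt d$ by
\[
L^2\log(L^2/d)=\log N.
\]
Then $L^2\asymp\ell$, and $L^2\sim2\ell$ if $d^2\asymp\ell$. For fixed $C,s>0$,
\begin{equation}\label{eq:tail}
(Cd/k)^k=N^{-s+o(1)}\qquad\text{if }k\sim sL^2.
\end{equation}

\begin{lemma}\label{e.deg}
Let $d^2=O(\ell)$. There is $c_*>0$ such that, for every sequence of integers $k\asymp\ell$,
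\[
\sum_x\PP(\deg x\ge k)\ge N(c_*d/k)^k,\qquad\PP(\Delta<k)\le\exp\bigl(-N(c_*d/k)^k\bigr).
\]
\end{lemma}

\begin{lemma}\label{e.star}
Let $d^2=O(\ell)$. W.o.p., $\Delta\le\log N$, and there is a set $S$ with $|S|\le N/\ell$ such that, for every $D\ge\ell^{3/4}$,
\[
\|A^{[D]}-P-Q_D\|\le\ell^{2/5},\qquad\|Q_D\|\le\sqrt D+\ell^{2/5},
\]
for some symmetric $Q_D$ supported on $S\times S$. Moreover, $\|W\|\le\sqrt\Delta+3\ell^{2/5}$ w.o.p., and $\lambda_1(W)/L\to1$ in probability.
\end{lemma}

\begin{lemma}\label{e.geom}
Let $d^2=O(\ell)$, let $D\sim sL^2$ with $s\ge0.9$, and put $n_0=\lceil(\log\log N)^2\rceil$. Then $|\cH|\le N^{0.11}$ w.o.p. The expected number of ordered pairs of distinct vertices of $\cH$ at distance at most $2n_0+4$ is at most $N^{-0.79}$. So is the expected number of $x\in\cH$ whose ball of radius $n_0+1$ spans a cycle or a loop.
\end{lemma}

\section{Proof of the main results}\label{sec:proof}

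We begin with the trimmed graph and deduce Theorem \ref{t.main}. We then study the eigenvalues that trimming removes, which leads to Theorems \ref{t.iff} and \ref{t.sharp}.

\subsection{Proof of Theorem \ref{t.trim}(i)}
Write $\tA=A^{[D]}$. The proof has three steps.
\begin{enumerate}
\item The resolvent of $\tA$ maps the range of $U$ to delocalized vectors (Lemma \ref{l.deloc}).
\item The fluctuations of the resolvent on that range are therefore linear in $W$ (Lemma \ref{l.lin}).
\item Contour integration transfers this to the eigenvalues.
\end{enumerate}

Given a deterministic sequence $\delta_N\to0$, call a symmetric matrix $X$ \emph{regular} if there are a set $S$ and a symmetric $Q$ supported on $S\times S$ such that
\[
|S|\le\delta_NN,\qquad\|Q\|\le(\rho+\delta_N)d,\qquad\|X-P-Q\|\le\delta_Nd.
\]
We can fix $\delta_N$ so that, w.o.p., $\tA$ and all the matrices $\tA^{(x)}$ are regular. For $\tA$, use Lemma \ref{e.star} if $\rho>0$. If $\rho=0$, take $Q=0$ and use Lemma \ref{e.llv} with $r\to\infty$ slowly. The statement for $\tA^{(x)}$ follows because $\|P-P^{(x)}\|\le2MdN^{-1/2}$.

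By \eqref{eq:PS}, a regular $X$ is within $o(d)$ of the direct sum $P^{(S)}+Q$, and $P^{(S)}$ is within $o(d)$ of $P$. Weyl's inequality gives, uniformly over regular $X$,
\begin{equation}\label{eq:loc}
\lambda_j(X)=\theta_jd+o(d)\quad\text{for every fixed $j$ with }|\theta_j|>\rho.
\end{equation}
For the same reason, for every $\rho'>\rho$, the eigenvalues of $X$ of modulus above $\rho'd$ are among finitely many of these. Since $\|1_Su_j\|=o(1)$, Lemma \ref{e.basic} also gives
\begin{equation}\label{eq:XU}
\|(X-\theta d)U\|=o(d).
\end{equation}

Fix a circle $\Gamma$ centered at $\theta$ whose closed disc meets neither $[-\rho,\rho]$ nor any other eigenvalue of $I_f$. For $\zeta\in\Gamma$, put $R(X)=(\zeta-X/d)^{-1}$ if $X$ is regular, and $R(X)=0$ otherwise. Then $\|R(X)\|\le C$. Let $u$ be a deterministic unit vector in the range of $U$, and set
\[
\psi=\sqrt Nu,\qquad\varphi=\frac{\psi}{\zeta-\theta},\qquad w=R(\tA)\psi,\qquad s_x=\sum_y\tA_{xy}|w_y|.
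\]
The entries of $\psi$ and $\varphi$ are bounded. All bounds below are uniform in $\zeta$ and $u$.

\begin{lemma}\label{l.deloc}
For every integer $q\ge2$,
\[
\max_x\E|w_x|^q=O(1),\qquad\max_x\E s_x^q=O(d^q),\qquad\frac1N\sum_x\E|w_x-\varphi_x|^q=o(1).
\]
\end{lemma}

\begin{proof}
Put
\[
w^x=R(\tA^{(x)})\psi,\qquad b_x=\frac1d\sum_y\tA_{xy}|w^x_y|,\qquad m=\max_x\E b_x^q<\infty.
\]
We always have $\|w\|,\|w^x\|\le C\sqrt N$ and $|w^x_x|\le|\psi_x/\zeta|\le C$. If $\tA$ and $\tA^{(x)}$ are regular, the resolvent identity gives
\[
\|w-w^x\|\le\frac Cd\bigl\|(\tA-\tA^{(x)})w^x\bigr\|\le\frac Cd\bigl(db_x+\sqrt D\,|w_x^x|\bigr)\le C(1+b_x).
\]
Since regularity holds w.o.p., we obtain successively, for all $x$ and $y$,
\begin{equation}\label{eq:loo}
\E\|w-w^x\|^q\le C(1+m),\qquad\E|w_x|^q\le C(1+m),\qquad\E|w^x_y|^q\le C(1+m).
\end{equation}

We next bound $m$. If $x\in\cH$, then $b_x=0$. Fix a set $T\not\ni x$, and condition on $\cH=T$ and on all the independent entries of $A$ other than $\xi=(A_{xy})_{y\notin T}$. This determines $\tA^{(x)}=A^{(T\cup\{x\})}$, and hence $w^x$. The degrees of the vertices of $T$ do not involve $\xi$. The conditional law of $\xi$ is therefore its product law conditioned on a decreasing event, namely that all degrees outside $T$ are at most $D$. As $b_x^q$ is increasing in $\xi$, Harris's inequality shows that its conditional mean is at most its mean under the product law. By Rosenthal's inequality for non-negative summands, the latter is at most
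\[
\frac C{d^q}\Bigl[\Bigl(M\vep\sum_y|w_y^x|\Bigr)^q+M\vep\sum_y|w_y^x|^q\Bigr]\le C+\frac{Cd^{1-q}}N\sum_y|w^x_y|^q.
\]
Here we used $\sum_y|w^x_y|\le\sqrt N\|w^x\|\le CN$. Taking expectations and using \eqref{eq:loo}, we get
\[
m\le C+Cd^{1-q}(1+m).
\]
Since $d\to\infty$, this shows that $m=O(1)$. The first claim follows. So does the second, because $s_x\le db_x+\sqrt D\|w-w^x\|$.

If $\tA$ is regular, then $w-\varphi=R(\tA)(\tA/d-\theta)\varphi$, which has norm $o(\sqrt N)$ by \eqref{eq:XU}. This gives the third claim for $q=2$. For larger $q$, apply the Cauchy--Schwarz inequality and the first claim with exponent $2q-2$.
\end{proof}

\begin{lemma}\label{l.lin}
For every $q<\infty$, uniformly in $\zeta\in\Gamma$,
\[
d\,U'\bigl(R(\tA)-\E R(\tA)\bigr)U=(\zeta-\theta)^{-2}U'WU+o_{L^q}(\sqrt\vep).
\]
\end{lemma}

\begin{proof}
By polarization, it suffices to show that $\E|Y-\E Y|^{2q}=o(\vep^q)$ for all integers $q\ge1$, where
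\[
Y=N^{-1}\bigl(d\,\psi'R(\tA)\psi-\varphi'A\varphi\bigr).
\]
Let $e=\{x,y\}$ be absent from $A$. Let $\tA^*$ be the trimmed version of $A^{+e}$, and put $F=\tA^*-\tA$. Since $A^{+e}$ has the law of $A$ given $A_e=1$, we have $p_e\PP(\tA^*\text{ is not regular})\le\PP(\tA\text{ is not regular})$. In applying Lemma \ref{e.es} we may thus assume that both matrices are regular. Then
\[
\nabla_e:=N\bigl(Y(A^{+e})-Y(A)\bigr)=w'Fw-\varphi'(A^{+e}-A)\varphi+d^{-1}(Fw)'R(\tA^*)Fw.
\]

Suppose first that $x$ and $y$ have degree at most $D$ in $A^{+e}$. Then $F=A^{+e}-A$, so
\[
|\nabla_e|\le2|w_xw_y-\varphi_x\varphi_y|+Cd^{-1}(|w_x|^2+|w_y|^2).
\]
By Lemma \ref{l.deloc} and H\"older's inequality, the $2q$-th moment of the right side, averaged over $x$ and $y$, tends to zero.

Otherwise $\tA^*=\tA^{(T)}$, where $T\subset\{x,y\}$ consists of the endpoints with degree above $D$ in $A^{+e}$. In this case
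\[
|w'Fw|\le2\sum_{z\in e}|w_z|s_z,\qquad\|Fw\|\le\sum_{z\in e}\bigl(s_z+\sqrt D|w_z|\bigr).
\]
By Lemma \ref{l.deloc}, $|\nabla_e|$ is then bounded by a variable whose $L^{4q}$ norm is $O(d)$. By \eqref{eq:chernoff}, this case has probability at most $2e^{-(D-1)}\le e^{-Md}$. Its contribution to $\E|\nabla_e|^{2q}$ is $O(d^{2q}e^{-Md/2})=o(1)$.

Altogether, $\sum_ep_e\E|\nabla_e|^{2q}=o(Nd)$. Lemma \ref{e.es} gives $\E|Y-\E Y|^{2q}=o\bigl((Nd)^qN^{-2q}\bigr)=o(\vep^q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.trim}(i)]
Let $\Pi_\theta=(2\pi\mathrm i)^{-1}\oint_\Gamma R(\tA)\,d\zeta$. When $\tA$ is regular, this is the spectral projection for the eigenvalues $\lambda_j(\tA)$, $j\in J$. Put
\[
Z_0=U'\Pi_\theta U,\qquad Z_1=U'(\tA-\theta d)\Pi_\theta U.
\]
Integrating Lemma \ref{l.lin} over $\Gamma$ against $1$ and against $\zeta-\theta$ gives
\begin{equation}\label{eq:Z}
d(Z_0-\E Z_0)=o_{L^q}(\sqrt\vep),\qquad Z_1-\E Z_1=U'WU+o_{L^q}(\sqrt\vep).
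\end{equation}
When $\tA$ is regular, $\|Z_1\|=O(d)$, and $Z_0=I+o(1)$ by \eqref{eq:XU}. In particular, $\E Z_0=I+o(1)$. The columns of $\Pi_\theta UZ_0^{-1/2}$ form an orthonormal basis of the range of $\Pi_\theta$. Hence the $\lambda_j(\tA)$, $j\in J$, are the eigenvalues of $\theta dI+Z_0^{-1/2}Z_1Z_0^{-1/2}$. The map $Z\mapsto Z^{-1/2}$ is Lipschitz near $I$. So, by \eqref{eq:Z}, this matrix equals $B+U'WU+o_{L^q}(\sqrt\vep)$, where
\begin{equation}\label{eq:B}
B=\theta dI+(\E Z_0)^{-1/2}(\E Z_1)(\E Z_0)^{-1/2}.
\end{equation}
The event that $\tA$ is not regular contributes negligibly to all moments. Weyl's inequality proves the first assertion. When $J=\{i\}$, taking expectations gives \eqref{eq:trim}. The limit law of $U'WU$ is part of Lemma \ref{e.basic}.
\end{proof}

We record a consequence for later use. By Lemma \ref{l.deloc}, the entries of $\sqrt N\,\Pi_\theta U$ have bounded moments of all orders. Also $\Pi_\theta=\Pi_\theta UZ_0^{-1}U'\Pi_\theta$ when $\tA$ is regular. Markov's inequality therefore gives
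\begin{equation}\label{eq:Pi}
\max_{x,y}|\Pi_\theta(x,y)|\le N^{-0.97}\quad\text{w.o.p.}
\end{equation}

\subsection{Proof of Theorems \ref{t.main} and \ref{t.trim}(ii)}\label{ss:main}
Write $\theta$ for the eigenvalue in question. It suffices to argue along subsequences on which $d^2/\ell\to\alpha\in(0,\infty]$. For Theorem \ref{t.trim}(ii), this reduction is applied to the infimum over $B$ of $\E\min(1,|\text{error}|/\sqrt\vep)$.

Suppose that $\alpha=\infty$, and take $D=\max(d^{3/2},d\sqrt\ell)$. This is admissible with $\rho=0$. Since $D/\ell\to\infty$ and $\log d\ge\frac13\log\log N$, the bound $\PP(\Delta>D)\le N(eM/\sqrt d)^D$ shows that $A=A^{[D]}$ w.o.p. So Theorem \ref{t.trim}(i) holds for $A$ itself.

Suppose that $\alpha<\infty$ and $\alpha\theta^2>2+q$, where $q=0$ or $q\ge1$. Choose $\rho\in(0,|\theta|)$ with $\alpha\rho^2>2+q$, and take $D=\rho^2d^2$. This is admissible, and $D\sim\frac12\alpha\rho^2L^2$. By \eqref{eq:chernoff} and \eqref{eq:tail},
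\[
\PP(A\ne A^{[D]})\le N^{1-\alpha\rho^2/2+o(1)}\le N^{-q/2-c}.
\]
For $q=0$, this proves Theorem \ref{t.trim}(ii). It also proves Theorem \ref{t.main}(i) with some deterministic centering. In both cases for $\alpha$, that centering is within $o(\sqrt\vep)$ of every median, because $0$ is the only median of $G_{ii}$. For $q\ge1$, we use that $\|A\|,\|A^{[D]}\|\le\Delta\le\log N$ w.o.p. Hence, for every $K$,
\[
\E|\lambda_i(A)-\lambda_i(A^{[D]})|^q\le(2\log N)^qN^{-q/2-c}+O(N^{-K}),
\]
which is $o(\vep^{q/2})$ if $K$ is large. Together with \eqref{eq:trim}, this proves Theorem \ref{t.main}(ii). The remaining assertions follow from Lemma \ref{e.basic}. \qed

\subsection{The eigenvalues created by large degrees}\label{ss:stars}
Throughout this subsection we assume that
\[
d^2=O(\ell),\qquad d/L\to c_0\in[0,\infty),\qquad D\sim sL^2\ \text{ with }s\ge0.9.
\]
Fix constants $\sqrt s<\tau<\beta$, and write $\tA=A^{[D]}$ and $\eta=\ell^{-2}$.

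Call $j$ an \emph{outlier index} if $|\theta_j|c_0>\sqrt s$. There are finitely many such indices, and none if $c_0=0$. If $c_0>0$, then $D$ is admissible with $\rho=\sqrt s/c_0$. Let $\Pi$ be the sum of the projections $\Pi_\theta$ over the distinct eigenvalues $\theta$ with $|\theta|c_0>\sqrt s$.

Let $\cE_x$ be the set of pairs which do not contain $x$ but contain a neighbor of $x$. Let $\sigma_x$ be the number of these pairs that are edges. Given row $x$ of $A$, and on the event $\deg x\le3L^2$, the bound \eqref{eq:chernoff} gives
\begin{equation}\label{eq:sigma}
\PP(\sigma_x\ge t\mid\text{row }x)\le e^{-t}\qquad\text{for }t\ge24MdL^2.
\end{equation}
Let $\cG$ be the event that the following hold, for a suitable $C$.
\begin{itemize}
\item $\Delta\le3L^2$, $|\cH|\le N^{0.11}$ and $\max_x\sigma_x\le C\ell^{3/2}$.
\item The balls of radius $n_0+1$ about the vertices of $\cH$ are disjoint and span trees.
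\item $\|A\|+\|W\|\le CL$, $\|\tA-P\|\le\tau L$ and $\|\tA(I-\Pi)\|\le\tau L$.
\item $\max_{x,y}|\Pi(x,y)|\le CN^{-0.97}$, and $\tA$ is regular if $c_0>0$.
\item $|\lambda_j(\tA)-\E\lambda_j(\tA)|\le N^{-1/3}$ for every outlier index $j\in\cI$.
\end{itemize}
By \eqref{eq:chernoff} and \eqref{eq:tail}, $\PP(\Delta>3L^2)\le N^{-1}$. The other items are covered by Lemmas \ref{e.star} and \ref{e.geom}, by \eqref{eq:trim}, \eqref{eq:Pi} and \eqref{eq:sigma}, and by the discussion around \eqref{eq:loc}. We conclude that
\begin{equation}\label{eq:G}
\PP(\cG^c)\le N^{-0.78},\qquad\E\bigl[|\cH|\,1_{\cG^c}\bigr]\le N^{-2/3}.
\end{equation}
On $\cG$, the union $\cB$ of the above balls has at most $N^{0.12}$ vertices. Hence $\|P1_\cB\|\le N^{-0.4}$ by \eqref{eq:PS}.

For $x\in\cH$, let $\alpha_x$ be column $x$ of $A$, and define
\[
\omega_k(x)=\alpha_x'(A^{(x)})^k\alpha_x,\qquad F_x(b)=\sum_{k=0}^{n_0}b^{-k-2}\omega_k(x).
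\]
Let $\Lambda_x$ be the unique positive solution of $F_x(b)=1$. It is an increasing function of the edges, and it depends only on the ball of radius $n_0+1$ about $x$. Since $\omega_0(x)=\deg x$, we have $\Lambda_x\ge\sqrt{\deg x}$. Put
\[
\nu(b)=\#\{x\in\cH:\Lambda_x>b\},
\]
and let $n(X,b)$ be the number of eigenvalues of $X$ greater than $b$. Call $b$ \emph{free} if its distance from the spectrum of $\tA$ is at least $N^{-2/3}$. On $\cG$, only boundedly many eigenvalues of $\tA$ exceed $\tau L$. So every interval of length $CN^{-2/3}$ in $[\beta L,\infty)$ contains a free point.

\begin{lemma}\label{l.count}
On $\cG$, for every $b\ge\beta L$,
\[
\nu(b+\ell^{-3})\le n(W,b)\le\nu(b-\ell^{-3}).
\]
If $b$ is also free, the same bounds hold for $n(A,b)-n(\tA,b)$.
\end{lemma}

\begin{proof}
Let $\cL=\cH^c$ and $V=A_{\cL\cH}$. We identify $\tA$ with its block $A_{\cL\cL}$. On $\cG$ we have $A_{\cH\cH}=0$. For free $b$, the inertia formula for Schur complements shows that $n(A,b)-n(\tA,b)$ is the number of positive eigenvalues of $\Sigma=-b+V'(b-\tA)^{-1}V$. Expand
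\[
(b-\tA)^{-1}=\sum_{k=0}^{n_0}b^{-k-1}\tA^k+(\tA/b)^{n_0+1}(b-\tA)^{-1}.
\]
Since the balls are disjoint, $V'\tA^kV=\diag(\omega_k(x):x\in\cH)$ for $k\le n_0$. Split the remainder according to $I-\Pi$ and $\Pi$, and note that $\|\Pi V\|^2\le C|\cH|\Delta^2N^{-0.97}\le N^{-0.85}$. The contribution of the remainder to $\Sigma$ then has norm at most
\[
CL(\tau/\beta)^{n_0}+C^{n_0}N^{2/3}N^{-0.85}=o(\ell^{-3}).
\]
Thus, in operator norm,
\begin{equation}\label{eq:schur}
\Sigma=\diag\bigl(bF_x(b)-b:x\in\cH\bigr)+o(\ell^{-3}).
\end{equation}
The function $b\mapsto bF_x(b)-b$ vanishes at $\Lambda_x$ and has derivative at most $-1$. The claim for $A$ now follows from Weyl's inequality.

Since $\|W_{\cL\cL}\|\le\|\tA-P\|\le\tau L$, the number $n(W,b)$ is the number of positive eigenvalues of
\[
W_{\cH\cH}-b+W_{\cH\cL}(b-W_{\cL\cL})^{-1}W_{\cL\cH}.
\]
Expand as before. The remainder is $O(L(\tau/\beta)^{n_0})$, and $\|W_{\cH\cH}\|\le\|P1_\cB\|$. In $W_{\cH\cL}W_{\cL\cL}^kW_{\cL\cH}$, replace $W$ by $A$ one factor at a time, starting from the right. In each error term, a block of $P$ acts on vectors supported in $\cB$, and the other factors have norm $O(L)$. The total error is $O(n_0^2C^{n_0}N^{-0.4})=o(\ell^{-3})$. So this Schur complement also satisfies \eqref{eq:schur}, and the claim for $W$ follows.
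\end{proof}

Parts (b) and (c) of the next lemma are the anti-concentration statements on which the converse results depend.

\begin{lemma}\label{l.switch}
Assume A3. Let $a$ be deterministic, with $a\ge\beta L+1$ and $a=O(L)$.
\begin{enumerate}[(a)]
\item $\E[\nu(a)(\nu(a)-1)]\le(\E\nu(a))^2+N^{-2/3}$ and $\PP(\nu(a)=0)\ge e^{-2\E\nu(a)}$. In particular, if $\E\nu(a)\to\infty$, then $\nu(a)\to\infty$ in probability.
\item $\E\nu(a-\eta)\le C\,\E\nu(a+\eta)+N^{-2/3}$.
\item $\PP(\nu(a-\eta)>0)\le C\,\PP(\nu(a+\eta)>0)+CN^{-2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The events $\{x\in\cH,\ \Lambda_x>a\}$ are increasing and have probability at most $1/2$. Harris's inequality gives the second bound. If two of these events occur at vertices more than $2n_0+4$ apart, they occur disjointly. The van den Berg--Kesten inequality \cite{BK} says that the probability of disjoint occurrence of two increasing events is at most the product of their probabilities. With Lemma \ref{e.geom}, this gives the first bound. The last assertion is Chebyshev's inequality.

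(b) \emph{Step 1: the vertices counted have degree at least $a^2-O(\sqrt\ell)$.} On $\cG$, for $x\in\cH$, we have $\omega_1(x)=0$ and $\omega_2(x)=\|\tA\alpha_x\|^2=\sigma_x$. Also $\|1_\cB\tA1_\cB\|\le\|\tA-P\|+\|P1_\cB\|\le\tau L+1$. Hence $\omega_k(x)\le\sigma_x(\tau L+1)^{k-2}$ for $2\le k\le n_0$. If $\Lambda_x>a-\eta$, it follows that
\[
(a-\eta)^2<(a-\eta)^2F_x(a-\eta)\le\deg x+C\sigma_x/L^2\le\deg x+C\sqrt\ell.
\]
So there is a deterministic even integer $k=2h=a^2-O(\sqrt\ell)$ such that, on $\cG$, every vertex counted by $\nu(a-\eta)$ has degree in $[k,3L^2]$.

\emph{Step 2: atypical vertices are few.} Call $x$ \emph{typical} if $\sigma_x\le24MdL^2$ and $x$ has at least $h$ neighbors outside $Y_\kappa$. Given $\delta>0$, Assumption A3 lets us fix $\kappa$ so that $\sum_{y\in Y_\kappa}p_{xy}\le\delta d$ for all $x$. Suppose that $x$ has degree at least $k$, but fewer than $h$ neighbors outside $Y_\kappa$. Then it has $h$ neighbors in $Y_\kappa$ and $h$ further neighbors. This has probability at most $(\delta d)^h(Md)^h/h!^2$. Using also \eqref{eq:chernoff} and \eqref{eq:sigma}, the expected number of atypical vertices with degree in $[k,3L^2]$ is at most
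\[
N\Bigl(\frac{eMd}k\Bigr)^ke^{-24MdL^2}+N\Bigl(\frac{2e\sqrt{\delta M}\,d}k\Bigr)^k\le N\Bigl(\frac{c_*d}{2k}\Bigr)^k.
\]
The last inequality holds for small fixed $\delta$, because $k=O(L^2)$ and $d\to\infty$.

On the other hand, every vertex of degree at least $k_1=\lfloor(a+\eta)^2\rfloor+1$ is counted by $\nu(a+\eta)$. Since $k_1=k+O(\sqrt\ell)$ and $k\asymp\ell$, Lemma \ref{e.deg} gives
\[
\E\nu(a+\eta)\ge N\Bigl(\frac{c_*d}{k_1}\Bigr)^{k_1}\ge N\Bigl(\frac{c_*d}k\Bigr)^ke^{-O(\sqrt\ell\log\ell)}\ge N\Bigl(\frac{c_*d}{2k}\Bigr)^k.
\]
By \eqref{eq:G}, atypical vertices therefore contribute at most $\E\nu(a+\eta)+N^{-2/3}$ to $\E\nu(a-\eta)$.

\emph{Step 3: switching.} Fix $x$. Let $\mathcal F$ be the set of graphs in which $x$ is typical, $x\in\cH$ and $\Lambda_x>a-\eta$. For a graph in $\mathcal F$,
\[
F_x(a+\eta)\ge\Bigl(\frac{a-\eta}{a+\eta}\Bigr)^{n_0+2}\ge1-Cn_0\ell^{-5/2}.
\]
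Add any absent pair $e\in\cE_x$. This changes neither $\deg x$ nor $\cE_x$. It raises $\omega_2(x)=\|A^{(x)}\alpha_x\|^2$ by at least $1$, and so raises $F_x(a+\eta)$ by at least $(a+\eta)^{-4}\ge c\ell^{-2}$. In the new graph, therefore, $\Lambda_x>a+\eta$.

The new graph has probability at least $p_e$ times that of the old one. Since $x$ is typical,
\[
\sum_{e\in\cE_x\text{ absent}}p_e\ge\tfrac12(h-1)(\kappa d-1)-M\vep\sigma_x\ge c\,dL^2.
\]
Each new graph has at most $24MdL^2+1$ edges in $\cE_x$, so it arises from at most that many graphs of $\mathcal F$. Double counting gives
\[
c\,dL^2\,\PP(\mathcal F)\le(24MdL^2+1)\,\PP(x\in\cH,\ \Lambda_x>a+\eta).
\]
Summing over $x$ completes the proof of (b).

(c) Let $m=\E\nu(a+\eta)$. If $m>1$, then (a) and the Cauchy--Schwarz inequality give $\PP(\nu(a+\eta)>0)\ge1/3$, and there is nothing to prove. If $m\le1$, then (a) and Bonferroni's inequality give $\PP(\nu(a+\eta)>0)\ge m/2-N^{-2/3}$. Now use (b) and Markov's inequality.
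\end{proof}

\subsection{Proof of Theorem \ref{t.iff}}
Assume A3 and fix a positive $i\in\cI$. If $\gamma_i\to\gamma<\infty$, then $d^2=O(\ell)$ and $d/L\to c_0$, where $\theta_ic_0=\sqrt{\gamma/2}$. Subsection \ref{ss:stars} then applies.

\begin{lemma}\label{l.nec}
If $\gamma_i\to\gamma\le2$ and (a1) holds, then $\gamma=2$ and (a2) holds.
\end{lemma}

\begin{proof}
Take $D=0.9\,\theta_i^2d^2$ if $\gamma=2$, and $D=0.9L^2$ otherwise. In both cases $s=0.9$, and we take $\tau=0.95$ and $\beta=0.96$. Let $a$ be the centering in (a1).

For fixed $t\in(\beta,1)$, Lemma \ref{e.deg} and \eqref{eq:tail} give $\E\nu(tL)\ge N^{1-t^2+o(1)}$. By Lemmas \ref{l.switch}(a) and \ref{l.count}, $\lambda_i(A)\ge tL-1$ with probability tending to one. Hence $a\ge(1-o(1))L$. Also $a=O(L)$, since $\|A\|\le CL$ on $\cG$.

Let $h=N^{-1/3}$, so that $\sqrt\vep\ll h\ll\ell^{-3}$. Apply Lemma \ref{l.count} at free points of $[a+h,a+2h]$ and of $[a-2h,a-h]$. By (a1), with probability tending to one,
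\begin{equation}\label{eq:two}
\nu(a+\eta)+n(\tA,a+2h)\le i-1,\qquad\nu(a-\eta)+n(\tA,a-2h)\ge i.
\end{equation}
The first inequality and Lemma \ref{l.switch}(a) show that $\E\nu(a+\eta)$ is bounded. By parts (b) and (a) of that lemma, $\PP(\nu(a-\eta)=0)$ is bounded away from zero. By \eqref{eq:two}, the same is true of $\PP(|\lambda_i(\tA)-a|\le2h)$.

Since $a-2h>\tau L$, it follows that $i$ is an outlier index, and $a=\theta_id+o(d)$ by \eqref{eq:loc}. Thus $\theta_ic_0\ge1$, which means that $\gamma=2$. So $D$ is the level in \eqref{eq:mu}, and the last item in the definition of $\cG$ gives $|a-\mu_i|\le3h$.

As $\theta_i$ is simple, \eqref{eq:loc} gives $n(\tA,a+2h)\ge i-1$ on $\cG$. By \eqref{eq:two}, $\PP(\nu(a+\eta)>0)\to0$, and by Lemma \ref{l.switch}(c), $\PP(\nu(a-\eta)>0)\to0$. Lemma \ref{l.count} now shows that $\lambda_1(W)\le a-\eta/2<\mu_i$ with probability tending to one.
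\end{proof}

\begin{lemma}\label{l.comp}
Let $\gamma_i\to\gamma\in[2,\infty)$, let $D$ be as in \eqref{eq:mu}, and put
\[
X_1=\lambda_i(A)-\lambda_i(\tA),\qquad X_2=(\lambda_1(W)-\mu_i)_+.
\]
Then $X_1\ge0$ w.o.p., and the following hold.
\begin{enumerate}[(a)]
\item If (a2) holds, then $X_1=o_p(\sqrt\vep)$.
\item $\E|X_1|=o(\sqrt\vep)$ if and only if $\E X_2=o(\sqrt\vep)$.
\item If $q\ge1$ and $\gamma<2+q$, then $\vep^{-q/2}\E|X_1|^q\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $s=0.45\gamma$. We choose $\beta<\sqrt{\gamma/2}=\lim\mu_i/L$. By Cauchy interlacing, $X_1\ge0$ whenever $\lambda_i(\tA)>0$, and in particular whenever $\tA$ is regular.

Put $\Lambda=\max_{x\in\cH}\Lambda_x$, with $\Lambda=0$ if $\cH$ is empty, and $X=(\Lambda-\mu_i)_+1_\cG$. On $\cG$, Lemma \ref{l.count} gives $|X_2-X|\le\ell^{-3}$, so $X=O(d)$. Applied at free points, the same lemma gives
\begin{align*}
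\lambda_i(A)&\le\max\bigl(\Lambda+\ell^{-3},\lambda_i(\tA)\bigr)+CN^{-2/3},\\
\lambda_i(A)&\ge\min\bigl(\Lambda-\ell^{-3},\lambda_{i-1}(\tA)\bigr)-CN^{-2/3}\qquad\text{if }\Lambda>\mu_i,
\end{align*}
with the convention $\lambda_0=\infty$. Recall that $|\lambda_i(\tA)-\mu_i|\le N^{-1/3}$ and $\lambda_{i-1}(\tA)-\lambda_i(\tA)\ge cd$ on $\cG$. We deduce that, on $\cG$,
\begin{align}
&cX-2\ell^{-3}\le X_j\le X+2\ell^{-3}&&\text{for }j=1,2,\label{eq:c1}\\
&X=X_2=0\ \text{ and }\ 0\le X_1\le CN^{-2/3}&&\text{if }\Lambda\le\mu_i-\eta.\label{eq:c2}
\end{align}

(a) By (a2) and the bound $|X_2-X|\le\ell^{-3}$, we have $\PP(\Lambda>\mu_i+\eta)\to0$. Lemma \ref{l.switch}(c) gives $\PP(\Lambda>\mu_i-\eta)\to0$. Now use \eqref{eq:c2} and $N^{-2/3}=o(\sqrt\vep)$.

(b) Let $\pi=\PP(\Lambda>\mu_i-\eta)$. By Lemma \ref{l.switch}(c), Markov's inequality and \eqref{eq:G},
\[
\pi\le C\ell^2\,\E X+CN^{-2/3}.
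\]
Since $|X_j|\le C\log N$ w.o.p., the event $\cG^c$ contributes $O(N^{-2/3})$ to $\E|X_j|$. Hence \eqref{eq:c1} and \eqref{eq:c2} give
\[
c\,\E X-2\ell^{-3}\pi\le\E|X_j|\le\E X+2\ell^{-3}\pi+CN^{-2/3}.
\]
For each of $j=1,2$, it follows that $\E|X_j|=o(\sqrt\vep)$ if and only if $\E X=o(\sqrt\vep)$.

(c) Choose $t>\theta_i$ with $\gamma t^2/\theta_i^2<2+q$, and with $t<\theta_{i-1}$ if $i>1$. By Lemma \ref{e.deg} and \eqref{eq:tail}, the event $\{\Delta\ge t^2d^2+1\}$ has probability at least $N^{-q/2+c}$. On this event the graph contains a star with at least $t^2d^2$ leaves. Its non-negative unit Perron vector $v$ satisfies $v'Av\ge td$.

W.o.p.\ we have $\Delta\le\log N$ and $|u_j'Wu_k|\le1$ for $1\le j,k<i$. Since $\|u_j\|_\infty=O(N^{-1/2})$, both $u_j'v$ and $u_j'Av$ are then $o(1)$. So the vectors $u_1,\ldots,u_{i-1},v$ have Gram matrix $I+o(1)$, and the form of $A$ in these vectors has matrix
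\[
\diag(\theta_1d,\ldots,\theta_{i-1}d,v'Av)+o(d).
\]
The min--max principle gives $\lambda_i(A)\ge td-o(d)$, whereas $\lambda_i(\tA)=\theta_id+o(d)$ w.o.p. Hence $\E|X_1|^q\ge c\,d^qN^{-q/2+c}$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.iff}]
Clearly (a3) implies (a1). Each of the other implications has a hypothesis that passes to subsequences and a conclusion that is a convergence statement. We may therefore assume that $\gamma_i\to\gamma\in[0,\infty]$.

Let $\gamma=\infty$. By Subsection \ref{ss:main} and Lemma \ref{e.llv}, w.o.p.\ $\Delta=o(d^2)$ and $\|W\|=o(d)$. Hence $\mu_i=\E\lambda_i(A)+o(\sqrt\vep)$ and $\mu_i\sim\theta_id$. By Theorem \ref{t.main}, all the statements in (a) and (b) hold.

Let $\gamma<2$. Then $\mu_i/L\to\sqrt{\gamma/2}<1$. This follows from \eqref{eq:loc} if $\gamma>0$, and from Lemma \ref{e.llv} with $r=2$ if $\gamma=0$. On the other hand, $\lambda_1(W)/L\to1$ in probability by Lemma \ref{e.star}. Together with Lemma \ref{l.nec}, this shows that all the statements in (a) and (b) fail.

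Let $2\le\gamma<\infty$. If $\gamma=2$, then (a1) implies (a2) by Lemma \ref{l.nec}. If $\gamma>2$, then (a2) holds because $\mu_i/L\to\sqrt{\gamma/2}>1$. Next, (a2) implies (a3) by Lemma \ref{l.comp}(a) and \eqref{eq:trim}.

For (b), suppose that $\E X_2=o(\sqrt\vep)$. Then $\E|X_1|=o(\sqrt\vep)$ by Lemma \ref{l.comp}(b), and \eqref{eq:trim} gives the central limit theorem about the mean. Conversely, that theorem implies (a1), and hence (a3). The centerings $\E\lambda_i(A)$ and $\mu_i$ then give the same limit law, so $\E X_1=\E\lambda_i(A)-\mu_i=o(\sqrt\vep)$. Since $X_1\ge0$ w.o.p., Lemma \ref{l.comp}(b) gives $\E X_2=o(\sqrt\vep)$.
\end{proof}

\subsection{Proof of Theorem \ref{t.sharp}}
Part (i) is Lemma \ref{l.nec} applied along a subsequence.

Suppose that (ii) or (iii) fails. In case (ii), put $q=1$ and $a=\E\lambda_i(A)$. Along some subsequence, $\gamma_i\to\gamma<2+q$ and $\vep^{-1/2}(\lambda_i(A)-a)$ is tight; in case (iii) it is bounded in $L^q$. By (i), $\gamma\ge2$. By Theorem \ref{t.iff}(a), $a=\mu_i+O(\sqrt\vep)$. In case (ii), this says that $\E X_1=O(\sqrt\vep)$, and so $\E|X_1|=O(\sqrt\vep)$. In case (iii), together with \eqref{eq:trim}, it gives $\E|X_1|^q=O(\vep^{q/2})$. Both contradict Lemma \ref{l.comp}(c). \qed

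\section{Appendix}\label{sec:app}

\begin{lemma}\label{l.A3}
Let $p_{xy}=\vep f(x/N,y/N)$. Assumption A3 holds if $f$ is continuous. It also holds if $f(s,t)=\sum_j\theta_jr_j(s)r_j(t)$ for all $s,t$, where the sum is finite and the $r_j$ are bounded, Riemann integrable and orthonormal.
\end{lemma}

\begin{proof}
Let $g(s)=N^{-1}\sum_{y\in Y_\kappa}f(s,y/N)$. We must bound $\max_xg(x/N)$. We have $0\le g\le M$, and by symmetry $N^{-1}\sum_xg(x/N)\le\kappa$. If $f$ is continuous, the functions $g$ are equicontinuous as $N$ and $\kappa$ vary, so a small average forces a small maximum. In the second case, $g=\sum_jc_jr_j$ for some coefficients $c_j$, and the Gram matrix of the $r_j$ on the grid tends to the identity. Hence $\sum_jc_j^2\le2N^{-1}\sum_xg(x/N)^2\le2M\kappa$, and $g\le C\sqrt\kappa$.
\end{proof}

The proofs of the estimates use the following two published results.

\begin{fact}[{\cite[Theorem 2.1]{LLV}}]\label{f.llv}
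Consider a random graph on $N$ vertices with independent edges and adjacency matrix $A$. Let $d_*=N\max p_{xy}$ and $r\ge1$. The following holds with probability at least $1-N^{-r}$. Take any set of at most $10N/d_*$ vertices, and reduce the weights of the edges incident to it in any way. If the resulting graph has adjacency matrix $\hat A$ and maximum degree $\hat d$, then $\|\hat A-\E A\|\le Cr^{3/2}(d_*^{1/2}+\hat d^{\,1/2})$, where $C$ is an absolute constant.
\end{fact}

\begin{fact}[{\cite{BBLM}; see also \cite[Theorem 15.5]{BLM}}]\label{f.bblm}
Let $Y$ be a real function of independent random variables, and let $Y^e$ be obtained by resampling the variable with index $e$. Put $\mathsf V=\sum_e\E'(Y-Y^e)^2$, where $\E'$ averages over the resampled variables only. For $q\ge1$, we have $\E|Y-\E Y|^{2q}\le C_q\E\mathsf V^q$.
\end{fact}

\begin{proof}[Proof of Lemma \ref{e.basic}]
The operator $I_{f_N}$ acts as $P/d$ on step functions and vanishes on their orthogonal complement. By A2, it converges to $I_f$ in norm. So each non-zero eigenvalue converges, and the spectral projection of each cluster converges in norm. Projecting the $r_j$, $j\in J$, and orthonormalizing produces the $u_j$, and the first two estimates follow. A unit eigenvector of $P$ with eigenvalue $\lambda$ has entries at most $M\vep\sqrt N/|\lambda|$ in modulus, which gives the third.

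The variable $\vep^{-1/2}u_j'Wu_k$ is a sum of independent centered terms, each bounded by $C/(N\sqrt\vep)=o(1)$. The covariances converge to \eqref{eq:cov}, because all the step functions involved are uniformly bounded and converge in $L^2$, and the diagonal contributes $O(1/N)$. Lindeberg's theorem and Bernstein's inequality complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{e.llv}]
Let $k=\lceil N/D^4\rceil$. If $k$ given vertices have degree above $D$, then at least $kD/2\ge8kMd$ edges meet them. By \eqref{eq:chernoff}, the probability that there are $k$ such vertices is at most
\[
\binom Nke^{-kD/2}\le\bigl(eD^4e^{-D/2}\bigr)^k\le e^{-kD/4}.
\]
Here $kD\ge\max(D,N/D^3)\ge N^{1/4}$. Since $N/D^4\le10N/(Md)$, Fact \ref{f.llv} applies to $\cH$. Loops change the norm by at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{e.es}]
We may assume that $Y$ is real. Let $\partial_eY$ be the difference between the values of $Y$ at $A_e=1$ and $A_e=0$. It is independent of $A_e$. In Fact \ref{f.bblm} we have $\mathsf V=\sum_e\pi_e(\partial_eY)^2$, where $\pi_e=A_e(1-p_e)+(1-A_e)p_e$. By Jensen's inequality,
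\[
\mathsf V^q\le\Bigl(\sum_e\pi_e\Bigr)^{q-1}\sum_e\pi_e|\partial_eY|^{2q}.
\]
By \eqref{eq:chernoff}, $\sum_e\pi_e\le9MNd$ w.o.p. Finally,
\[
\E\bigl[\pi_e|\partial_eY|^{2q}\bigr]=2p_e(1-p_e)\E|\partial_eY|^{2q}=2p_e\E|Y(A^{+e})-Y(A)|^{2q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{e.deg}]
We have $p_{xy}\le M\vep$ and $\sum_{x,y}p_{xy}\sim\vep N^2\iint f$. So, for some $c>0$, at least $2cN$ rows of $P$ each contain at least $2cN$ entries that are at least $c\vep$. Let $T$ consist of $n=\lfloor cN\rfloor$ such rows. The numbers of neighbors outside $T$ of the vertices of $T$ are independent, and each dominates a $\mathrm{Bin}(n,c\vep)$ variable. That variable equals $k$ with probability at least $(nc\vep/k)^ke^{-O(d)}$. Since $d=o(k)$, both claims follow for small $c_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{e.star}]
We use a decomposition into stars in the spirit of \cite{KS,BBK}. By \eqref{eq:chernoff}, $\Delta\le\log N$ w.o.p. Put $t=\ell^{3/4}$, $k=\lceil\ell^{1/3}\rceil$ and $\cV=\{x:\deg x>t\}$. Let $S$ consist of $\cV$ and its neighbors. Lemma \ref{e.llv} with $r=\log\log N$ shows that, w.o.p., $\|A^{[t]}-P\|\le\ell^{2/5}$ and $|S|\le(1+\log N)N/\ell^3\le N/\ell$.

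Two further properties hold w.o.p. First, any two distinct vertices have at most $k$ common neighbors other than themselves. This follows from \eqref{eq:chernoff} with $m=M^2d^2/N$.

Second, every ball of radius $2$ contains fewer than $k$ vertices of $\cV$. Otherwise, some tree in the graph with at most $2k+1$ vertices contains $k$ vertices of $\cV$. These vertices meet at least $kt/2-2k\ge kt/3$ edges outside the tree. By Cayley's formula, the expected number of trees of this size with $k$ marked vertices is at most $N(Cd)^{2k+1}$. The probability in question is thus at most $N(Cd)^{2k+1}e^{-kt/3}$. This is smaller than any power of $N$, since $kt\ge\ell^{13/12}\gg\log N$ and $t\gg\log d$.

For $D\ge t$, put $Q_D=A^{[D]}-A^{[t]}$. This is the adjacency matrix of the edges of $A^{[D]}$ that meet $\cV$, so it is supported on $S\times S$. Its $\cV\times\cV$ block has row sums at most $k$. Let $V$ be its $\cV\times\cV^c$ block. The diagonal entries of $VV'$ are at most $D$, and its off-diagonal row sums are at most $k^2$. Hence
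\[
\|Q_D\|\le k+\sqrt{D+k^2}\le\sqrt D+\ell^{2/5}.
\]
Taking $D=\max(\Delta,t)$ gives the bound on $\|W\|$.

Testing $W$ on the Perron vector of a largest star, and using \eqref{eq:PS}, gives $\lambda_1(W)\ge\sqrt{\Delta-1}-1$ w.o.p. Finally, $\Delta/L^2\to1$ in probability by \eqref{eq:chernoff}, \eqref{eq:tail} and Lemma \ref{e.deg}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{e.geom}]
Fix $j$. If $j$ given vertices lie in $\cH$, each of them has at least $D-j$ neighbors outside this set. These events are independent, and by \eqref{eq:chernoff} and \eqref{eq:tail} each has probability at most $N^{-0.9+o(1)}$. Hence $\E\binom{|\cH|}j\le N^{0.1j+o(1)}$. Markov's inequality with $j$ large gives the first claim.

The expected number of paths of length at most $2n_0+4$ is at most $N(Cd)^{2n_0+4}=N^{1+o(1)}$. If both ends of such a path lie in $\cH$, then each end has at least $D-2$ edges that neither belong to the path nor join the two ends. By independence, the expected number of close pairs is at most $N^{1-1.8+o(1)}$.

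Suppose that the ball of radius $n_0+1$ about $x$ spans a cycle or a loop. Then there is a path from $x$, possibly of length zero, followed by a cycle or a loop, with $j\le2n_0+3$ vertices and $j$ edges in all. The expected number of such configurations, over all $x$, is at most $\sum_{j\le2n_0+3}jN^j(M\vep)^j=N^{o(1)}$. If $x\in\cH$, then $x$ has at least $D-2$ further edges, which contributes a factor $N^{-0.9+o(1)}$.
\end{proof}

\end{document}
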